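\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\pa{\partial}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\pp{\mathfrak{p}}
\def\dist{\operatorname{dist}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Convergence of scalar curvature plus mean curvature flows for arbitrary initial data and arbitrary conformal invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ho and Sun introduced a conformal flow on compact manifolds with boundary, driven by the scalar curvature in the interior and by the mean curvature on the boundary, with negative weights $f$ and $h$. They proved convergence when the conformal invariant $Q(M,\pa M)$ is negative and finite and the initial energy is negative. We show that the flow exists for all time, in every conformal class and for every initial metric. If $Y(M,\pa M)\le0$, it converges exponentially for all $f$ and $h$. If $Y(M,\pa M)>0$ and $f,h$ are constant, it converges to a metric with positive constant scalar curvature and positive constant mean curvature. This holds in all dimensions $n\ge3$ and for arbitrary initial energy, and the proof uses the positive mass theorem. For nonconstant weights, convergence can fail when $Y(M,\pa M)>0$.

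\medskip
\noindent{\bf MSC 2020:} 53E99, 53C18, 53C21, 35K61, 35B33.
\end{abstract}

\section{Introduction}

On a closed manifold of dimension $n\ge3$, the Yamabe flow deforms any metric to a conformal metric of constant scalar curvature. Ye \cite{Ye} treated the nonpositive and the locally conformally flat cases, and Brendle \cite{B05,B07} deduced the general case from the positive mass theorem.

On manifolds with boundary, Escobar \cite{E1,E2} studied the two problems in which either the scalar curvature or the boundary mean curvature vanishes and the other is constant. The corresponding flows were introduced by Brendle \cite{B02a}. Their convergence for arbitrary energy is due to Almaraz \cite{A} and Almaraz--Sun \cite{AS}. When both curvatures are nonzero, existence results have been obtained by elliptic methods: see \cite{CS,CRS} for constant curvatures and \cite{ST,CMR} for prescribed nonpositive scalar curvature. This paper concerns the flow which Chen, Ho and Sun \cite{CHS} proposed for that problem, following Brendle's work on surfaces \cite{B02b}.

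We first fix notation. Throughout, $(M,g_0)$ is smooth, compact and connected, with $\pa M\ne\emptyset$ and dimension $n\ge3$. Put
$$p=\tfrac{2n}{n-2},\quad q=\tfrac{2(n-1)}{n-2},\quad c_n=\tfrac{4(n-1)}{n-2},\quad L=-c_n\Delta_{g_0}+R_{g_0},\quad B=c_n\pa_\nu+2(n-1)h_{g_0},$$
where $\nu$ is the outward unit normal and $h_{g_0}$ is the average of the principal curvatures. Let $E(\cdot,\cdot)$ be the bilinear form of the energy
$$E[u]=\int_M(c_n|\nabla u|^2+R_{g_0}u^2)\,d\mu_{g_0}+2(n-1)\int_{\pa M}h_{g_0}u^2\,d\sigma_{g_0}.$$
The conformal invariants $Y(M,\pa M)$ and $Q(M,\pa M)$ are the infima of $E[u]/\|u\|^2_{L^p(M)}$ and $E[u]/\|u\|^2_{L^q(\pa M)}$. Fix $a,b>0$ and smooth negative functions $f$ on $M$ and $h$ on $\pa M$. For $g=u^{4/(n-2)}g_0$ set
$$V=\int_M-f\,d\mu_g,\qquad A=\int_{\pa M}-h\,d\sigma_g,\qquad N[u]=aV^{2/p}+2(n-1)bA^{2/q}.$$
With $\alpha=V^{2/n}/a$, $\beta=A^{1/(n-1)}/b$ and $\lambda=-E[u]/N[u]$, the flow is
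\begin{equation}\label{flow}
\begin{cases}
\pa_tg=(\alpha f^{-1}R_g-\lambda)g&\text{in }M,\\
\pa_tg=(\beta h^{-1}h_g-\lambda)g&\text{on }\pa M,\\
u(0)=u_0\in C^\infty(M),\quad u_0>0.
\end{cases}
\end{equation}
It commutes with scaling and preserves $N$, so we normalize $N[u_0]=1$. Its stationary metrics are the critical points of $E/N$.

Theorem 1.2 of \cite{CHS} gives global existence and convergence when $-\infty<Q(M,\pa M)<0$, for initial data with $E[u_0]<0$. It does not decide whether the limit depends on $u_0$. The positive case is left open there, and we know of no later convergence result for \eqref{flow}. We remove the restrictions on the initial data and on the conformal class.

\begin{theorem}\label{T1}
For all $(M,g_0)$, $f,h,a,b$ and $u_0$ as above, the flow \eqref{flow} exists for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{T2}
If $Y(M,\pa M)\le0$, there is exactly one stationary metric with $N=1$, and it minimizes $E/N$. Every solution of \eqref{flow} converges to it exponentially in each $C^j(M)$.
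\end{theorem}

This includes the cases $Q(M,\pa M)=-\infty$ and $Y(M,\pa M)=0$. Our main result settles the positive case.

\begin{theorem}\label{T3}
Let $Y(M,\pa M)>0$, and let $f,h$ be negative constants. For all $a,b>0$ and every $u_0$, the flow \eqref{flow} converges smoothly to a metric $u_\infty^{4/(n-2)}g_0$ with positive constant scalar curvature and positive constant mean curvature. Moreover, there is $\theta>0$ such that $\|u(t)-u_\infty\|_{C^j}\le C_jt^{-\theta}$ for all $j$ and $t\ge1$.
\end{theorem}

Thus, for constant weights, the flow converges on every compact manifold with boundary and from every initial metric. The hemisphere is not excluded.

\begin{remark}\rm
The hypothesis on the weights in Theorem \ref{T3} cannot be dropped. On the hemisphere $\{x\in S^n:x_{n+1}\ge0\}$ take $f=-1-\e x_1$ and $h=-1$, with $0<\e<1$. Pull back any conformal metric by the conformal flow of $\nabla x_1$. This preserves $E>0$ and $A$, and changes $V$ at the rate $-\e\int|\nabla x_1|^2d\mu_g\ne0$. By this Kazdan--Warner argument there is no stationary metric, so no solution of \eqref{flow} converges smoothly.
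\end{remark}

Theorem \ref{T3} uses the positive mass theorem in the following form.

\medskip
\noindent{\bf (PMT)} {\it Consider a complete connected scalar-flat manifold with nonempty minimal boundary. Suppose it has one end, asymptotic to $\R^n$ or $\R^n_+$ to an order greater than $\frac{n-2}2$. Then its mass is positive, unless it is isometric to $\R^n_+$.}

\medskip
\noindent This statement reduces by doubling to the theorem without boundary; see \cite{ABL} and \cite[Section 1]{AS}. The latter is classical for $n\le7$ and for spin manifolds \cite{SY,W}. In the remaining cases we rely on the recent work of Bi--Hao--He--Shi--Zhu \cite{BHHSZ} for $n\le19$ and of Brendle--Wang \cite{BW} for all $n$. Theorems \ref{T1} and \ref{T2} do not use (PMT).

Let us outline the proofs. Sections \ref{S2}--\ref{S4} establish Theorems \ref{T1} and \ref{T2} by maximum principles and integral estimates. For Theorem \ref{T3} we follow Brendle's strategy \cite{B05} and prove a one-sided \L ojasiewicz inequality along sequences that may form bubbles. The test functions of Section \ref{S5} combine Schoen's gluing \cite{S} with Brendle's correction by a vector field \cite{B07}. That correction was adapted to boundaries in \cite{BC,A,AS} and to spherical caps in \cite{CS}. We need estimates that are differentiable in the two curvatures, so we derive them from the beginning. In Section \ref{S6} we replace each bubble by a constrained minimizer, which reduces the interaction estimate of Bahri--Coron type \cite{BaC} to a convexity inequality.

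Two difficulties are particular to \eqref{flow}. The ratio of the two curvatures is an unknown that enters the \L ojasiewicz inequality. Also, the boundary area may tend to zero, in which case the mean curvature parameter blows up. Both are dealt with in Section \ref{S7}.

\section{Flow equations and first estimates}\label{S2}

We use the local theory of \cite[Section 4]{CHS}, which follows \cite{B02b} and involves no conformal invariant. First, \eqref{flow} has a unique solution for a short time, continuous for $t\ge0$ and smooth for $t>0$ (Theorem 4.1 there). Second, a positive lower bound and a space-time H\"older bound for $u$ give bounds for all its derivatives at later times (Lemmas 4.3 and 4.4, as applied in Section 6 there). After a shift of time we assume that $u$ is smooth up to $t=0$.

Put $r=-\lambda$ and define a smooth function $K$ on $M$ by
\begin{equation}\label{ut}
\pa_tu=\tfrac{n-2}4(r-K)u.
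\end{equation}
Then $K=-\alpha f^{-1}R_g$ in $M$ and $K=-\beta h^{-1}h_g$ on $\pa M$. The measure
$$dm=\alpha^{-1}|f|\,d\mu_g+2(n-1)\beta^{-1}|h|\,d\sigma_g$$
has mass $N[u]$. We have
\begin{equation}\label{weak}
E(u,\phi)=\int K\frac\phi u\,dm,\qquad \tfrac12N'[u]\phi=\int\frac\phi u\,dm,\qquad \int\frac{\phi^2}{u^2}\,dm\le N[|\phi|],
\end{equation}
the last by H\"older's inequality. Hence $N[u(t)]=1$, $r=\int K\,dm$, and
\begin{equation}\label{diss}
r'=-\tfrac{n-2}2F_2,\qquad F_2:=\int(K-r)^2dm.
\end{equation}
Let $\bar K_M$ and $\bar K_\pa$ be the $m$-averages of $K$ over the interior and over the boundary. If $\pa_tg=vg$, then $\pa_tR_g=-(n-1)\Delta_gv-R_gv$ and $2\pa_th_g=\pa_{\nu_g}v-h_gv$. Also $\alpha'/\alpha=r-\bar K_M$ and $2\beta'/\beta=r-\bar K_\pa$. Therefore
\begin{equation}\label{Kt}
\begin{aligned}
\pa_tK&=(n-1)\alpha|f|^{-1}\Delta_gK+K(K-\bar K_M)&&\text{in }M,\\
2\pa_tK&=-\beta|h|^{-1}\pa_{\nu_g}K+K(K-\bar K_\pa)&&\text{on }\pa M.
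\end{aligned}
\end{equation}

\begin{lemma}\label{basic}
With positive constants independent of time,
$$|r|+\|u\|_{H^1}+\beta\le C,\qquad c\le\alpha\le C,\qquad K\ge-C_0,\qquad \pa_tu\le Cu.$$
\end{lemma}
\begin{proof}
The relations $N[u]=1$ and $E[u]\le r(0)$ give the first bound and $\alpha\le C$. The $W^{1,1}$ trace inequality applied to $|\phi|^q$ yields
\begin{equation}\label{trace}
\|\phi\|_{L^q(\pa M)}^q\le C\|\phi\|_{H^1}\|\phi\|_{L^p(M)}^{p/2}.
\end{equation}
Thus $A\le CV^{1/2}$, and $N[u]=1$ forces $V\ge c$. At a negative spatial minimum of $K$, the relevant right side in \eqref{Kt} is nonnegative. So $K$ is bounded below, and \eqref{ut} gives the last bound.
\end{proof}

\section{Long time existence}\label{S3}

\begin{proposition}\label{reg}
If $u$ is bounded above on $M\times[0,T)$, where $T\le\infty$, then $1/u$ and all derivatives of $u$ are bounded there.
\end{proposition}
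\begin{proof}
By Lemma \ref{basic} and the upper bound, $-\Delta u+C_1u\ge0$ and $\int_Mu\,d\mu_{g_0}\ge c$. Let $\zeta>0$ solve $-\Delta\zeta+C_1\zeta=0$ with $\zeta=1$ on $\pa M$. At a fixed time let $\underline u=u(x_0)$ be the minimum of $u$ on $\pa M$. Then $u-\underline u\zeta$ is a bounded nonnegative supersolution vanishing at $x_0$. If $\underline u$ is small, its integral is at least $c/2$. The weak Harnack inequality and Hopf's barrier then give $Bu(x_0)\le-c'$. On the other hand $\beta\ge c\,\underline u^{q-2}$, so
$$Bu(x_0)=2(n-1)\beta^{-1}|h|K\underline u^{q-1}\ge-C\underline u.$$
Hence $\underline u$ is bounded below, and so is $u\ge\underline u\zeta$.

In particular $1/\beta$, $\bar K_M$ and $\bar K_\pa$ are bounded. We now estimate the curvature, passing through the exponents $n/2$ and $n-1$ as in \cite{B05,CHS}. Put $w=K+C_0+1$ and $y_s=\int w^sdm$. For $s>1$, \eqref{Kt} and an integration by parts give
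\begin{equation}\label{ys}
y_s'+c\|w^{s/2}\|_{H^1}^2\le\Big(s-\frac n2\Big)\int_{M\setminus\pa M}w^{s+1}dm+\frac{s-n+1}2\int_{\pa M}w^{s+1}dm+Cy_s.
\end{equation}
Call a nonnegative function of time \emph{tame} if its integrals over intervals of length at most one are bounded. For $s=\frac n2-\frac14$ we get $y_s'\le-cy_{s+1}+Cy_s$. So $y_s$ is bounded and $y_{s+1}$ is tame. Taking $s=n/2$, we then find that $y_{n/2}$ is bounded and that $\Lambda_1=\|w^{n/4}\|_{H^1}^2$ is tame.

Let $\Lambda_2=\|w^{(n-1)/2}\|_{H^1}^2$. The H\"older, Sobolev and Young inequalities bound the two integrals in \eqref{ys} by
$$\eta\|w^{s/2}\|_{H^1}^2+C_\eta\Lambda_1y_s\qquad\text{and}\qquad\eta\|w^{s/2}\|_{H^1}^2+C_\eta\Lambda_2y_s,$$
respectively. For $s\le n-1$ the boundary term in \eqref{ys} is nonpositive, so $y_s'+c\|w^{s/2}\|_{H^1}^2\le\Lambda y_s$ with $\Lambda$ tame. If $y_s$ is bounded, this makes $\|w^{s/2}\|_{H^1}^2$ tame. Then, for $s'\le sq/2$, the quantity $y_{s'}$ is bounded at some time in each unit interval, and hence at all times by Gronwall's inequality. In finitely many steps we reach $s=n-1$, so $\Lambda_2$ is tame. The same iteration now applies to every $s$.

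Thus $Lu$, $Bu$ and $\pa_tu$ are bounded in every $L^s$, uniformly in time. Elliptic estimates and Morrey's inequality give a space-time H\"older bound for $u$. The local theory completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{basic} gives $u\le Ce^{Ct}$. By Proposition \ref{reg}, the solution extends past any finite time.
\end{proof}

\section{Convergence for nonpositive conformal invariant}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
If $Y(M,\pa M)=0$, the first eigenfunction of $(L,B)$ gives a scalar-flat metric with minimal boundary, which minimizes $E/N$. If $Y(M,\pa M)<0$, minimize $E$ on the weakly closed set $\{u\ge0:N[u]\le1\}$. The minimum is attained and negative, so $N=1$ at a minimizer. The minimizer solves $Lu=c'fu^{p-1}$, $Bu=c''hu^{q-1}$, with $c''=0$ if its trace vanishes. Regularity theory \cite{Ch} and Hopf's lemma show that it is smooth and positive up to the boundary.

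In either case take the minimizing metric, with $N=1$, as $g_0$. Denote its data by $r_*\le0$, $\alpha_*$, $\beta_*$, $m_*$. Since $\alpha\le\alpha_*(\max u)^{p-2}$ and $\beta\le\beta_*(\max u)^{q-2}$, at an interior or a boundary maximum of $u$ we have, respectively,
$$K\ge r_*\frac\alpha{\alpha_*}u^{2-p}\ge r_*\qquad\text{or}\qquad K\ge r_*\frac\beta{\beta_*}u^{2-q}\ge r_*.$$
In the same way $K\le r_*$ at a minimum of $u$. By \eqref{ut}, $\max u/\min u$ is nonincreasing. Also $\min u\le1\le\max u$, because $N[u]=N[1]$. Hence Proposition \ref{reg} applies with $T=\infty$.

By \eqref{weak}, $\vartheta=\int u^{-2}dm$ lies in $[c,1]$, and
$$\int Ku^{-2}dm=E(u,1/u)=r_*-c_n\|\nabla\log u\|_{L^2}^2.$$
Since $\int(r-K)\,dm=0$, the Poincar\'e and trace inequalities give
$$\vartheta(r-r_*)+c_n\|\nabla\log u\|_{L^2}^2\le\int(r-K)u^{-2}dm\le CF_2^{1/2}\|\nabla\log u\|_{L^2}.$$
Thus $0\le r-r_*\le CF_2$, and $r-r_*$ decays exponentially by \eqref{diss}. Finally,
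$$r=c_n\|\nabla u\|_{L^2}^2+r_*\int u^2dm_*\ge c_n\|\nabla u\|_{L^2}^2+r_*.$$
By interpolation, $u\to1$ exponentially in each $C^j$. Applying this to a stationary solution proves uniqueness.
\end{proof}

\begin{remark}\rm
Let $Y(M,\pa M)<0$, and let $g$ be the metric with $R_g=f$ and $h_g=h$ given by \cite[Theorem 1.1]{CHS}. Exactly one ratio $b/a$ makes $\alpha=\beta$ at $g$. For this ratio $g$ is stationary, so every solution converges to a multiple of $g$.
\end{remark}

\section{Bubbles and test functions}\label{S5}

From now on $Y(M,\pa M)>0$. Then $\langle\cdot,\cdot\rangle=E(\cdot,\cdot)$ defines a norm $\|\cdot\|$ equivalent to that of $H^1(M)$. The Green's function of $(L,B)$ is bounded above and below by positive multiples of $\dist^{2-n}$.

For $\tau=(\tau_1,\tau_2)\in[0,\infty)^2\setminus\{0\}$ put $d\pi_\tau=\tau_1d\mu_{g_0}+\tau_2d\sigma_{g_0}$. Let $\pp$ equal $p$ in the interior and $q$ on the boundary, and define
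$$J_\tau(u)=\tfrac12E[u]-\int\frac{u_+^\pp}\pp\,d\pi_\tau.$$
This functional is conformally covariant, and $J_\tau''$ is uniformly continuous on bounded sets. When we write $\tau_k\to\tau_*$, we assume that $\tau_*\ne0$ and that a vanishing component of $\tau_*$ vanishes for all $k$. Only the positive components are treated as variables. We pass to subsequences freely and usually omit the index $k$.

\subsection{The model}

Let $\Omega$ be $\R^n$ or $\R^n_+=\{y_n\ge0\}$, and put $\kappa_1=\frac{\tau_1}{n(n-1)}$ and $\kappa_2=\frac{\tau_2}{2(n-1)}$. By \cite{CGS,LZ}, the nonzero critical points of the Euclidean functional $J_\tau$ on $\dot H^1(\Omega)$ are the bubbles
$$U_{\xi,\tau}(y)=\Big(\frac{2\xi_0}{\kappa_1\xi_0^2+|y-\xi'+\kappa_2\xi_0e_n|^2}\Big)^{\frac{n-2}2},\qquad\xi_0>0,\quad\xi'\in\pa\R^n_+.$$
When $\Omega=\R^n$, we need $\tau_1>0$, replace $\kappa_2$ by $0$, let $\xi'\in\R^n$, and omit all boundary terms below.

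The metric $\bar g=U_{\xi,\tau}^{4/(n-2)}|dy|^2$ makes $\Sigma=\Omega\cup\{\infty\}$ either a round sphere or a geodesic ball of sectional curvature $\kappa_1$ with second fundamental form $\mathrm{II}=\kappa_2\bar g$. The level $e(\tau)=J_\tau(U_{\xi,\tau})$ is analytic in $\tau$. For $\Omega=\R^n$ it is a multiple of $\tau_1^{1-n/2}$.

\begin{lemma}\label{ell}
Let $U_*=U_{\xi_*,\tau_*}$. There is a bounded, compactly supported, vector-valued function $\zeta$ such that $\ell(\phi)=\int\zeta\phi\,d\pi_{\tau_*}$ satisfies
\begin{equation}\label{coer0}
J_{\tau_*}''(U_*)(\phi,\phi)\ge c\|\phi\|^2-C|\ell(\phi)|^2,
\end{equation}
and such that $(s,\xi)\mapsto\ell(sU_{\xi,\tau_*})$ is a local diffeomorphism at $(1,\xi_*)$.
\end{lemma}
\begin{proof}
For $\phi=U_*\psi$, the Hessian is $c_n$ times $\int_\Sigma(|\nabla\psi|^2-n\kappa_1\psi^2)-\kappa_2\int_{\pa\Sigma}\psi^2$. We claim that it has index one and that its kernel is spanned by the $\pa_\xi U$. For $\kappa_2=0$ this follows from the spectrum of the sphere. For $\kappa_2>0$, separate variables. The linear coordinate functions vanishing at the center of $\Sigma$ are in the kernel, and their radial factor is positive. So spherical harmonics of degree one contribute nullity $n$ and no index, and the form is positive in higher degrees. Among radial functions, the form is negative on constants. It is positive on the hyperplane of radial functions vanishing on $\pa\Sigma$, because $\Sigma$ is flat or smaller than a hemisphere. This proves the claim.

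The Hessian is the identity minus a compact operator. By the eigenvalue equation, the coordinates of the projection onto its nonpositive eigenspace have the form $\int\zeta\phi\,d\pi_{\tau_*}$. They satisfy \eqref{coer0}, which survives a truncation of $\zeta$. The Hessian is nonpositive on the span of $U_*$ and the $\pa_\xi U$. So $\ell$ is injective there, and bijective by a dimension count.
\end{proof}

For metrics on $\Sigma$, let
$$\mathcal S(g)=\int_\Sigma\big(R_g-\tfrac{2\tau_1}p\big)d\mu_g+\int_{\pa\Sigma}\big(2(n-1)h_g-\tfrac{2\tau_2}q\big)d\sigma_g.$$
On each conformal class $\mathcal S$ equals $2J_\tau$. Call a vector field \emph{tangent} if it is tangent to the boundary. The next lemma is an intrinsic version of the second variation computations in \cite{B07,CS}.

\begin{lemma}\label{second}
The metric $\bar g$ is critical for $\mathcal S$. Let $T$ be a trace-free, divergence-free symmetric tensor with $T(\nu,\cdot)=0$ on $T\pa\Sigma$. For every tangent field $X$ and every $\varsigma\in\R$, the tensor $\dot g=T+\mathcal L_X\bar g+\varsigma\bar g$ satisfies
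$$\mathcal S''(\bar g)(\dot g,\dot g)\le-c\big(\|T\|_{H^1(\bar g)}^2+\varsigma^2\big).$$
The constant is locally uniform in $\tau$.
\end{lemma}
\begin{proof}
Put $\mathcal E=\mathrm{Ric}-\frac12Rg+\frac12(n-1)(n-2)\kappa_1g$ and $\Pi=\mathrm{II}-\kappa_2g$. The first variation is
$$\mathcal S'(g)\dot g=-\int_\Sigma\langle\mathcal E,\dot g\rangle-\int_{\pa\Sigma}\langle\Pi-(\tr\Pi)g,\dot g\rangle.$$
It vanishes at $\bar g$. By diffeomorphism invariance, $\mathcal L_X\bar g$ is in the kernel of the Hessian.

Let $i,j$ be tangential indices. The boundary condition gives $\nabla_iT_{j\nu}=\kappa_2(T_{\nu\nu}\bar g_{ij}-T_{ij})$, and then $\dv T=0$ gives $\nabla_\nu T_{\nu\nu}=-n\kappa_2T_{\nu\nu}$. The variation of $\mathrm{II}_{ij}$ in the direction $T$ is $\frac12(\nabla_\nu T_{ij}-\nabla_iT_{j\nu}-\nabla_jT_{i\nu}+T_{\nu\nu}\mathrm{II}_{ij})$. Hence, in this direction,
$$\dot{\mathcal E}=-\tfrac12\Delta T+\kappa_1T,\qquad\dot\Pi_{ij}=\tfrac12(\nabla_\nu T_{ij}-\kappa_2T_{\nu\nu}\bar g_{ij}),\qquad\tr\dot\Pi=\tfrac12\kappa_2T_{\nu\nu}.$$
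Integration by parts yields
\begin{align*}
\mathcal S''(T,T)&=-\frac12\int_\Sigma(|\nabla T|^2+2\kappa_1|T|^2)-\frac{n+2}2\kappa_2\int_{\pa\Sigma}T_{\nu\nu}^2,\\
\mathcal S''(T,\bar g)&=\frac{n-2}2\kappa_2\int_{\pa\Sigma}T_{\nu\nu}.
\end{align*}
The first expression is at most $-c\|T\|_{H^1}^2$. When $\kappa_1=0$, this uses the fact that a constant symmetric tensor with $T_{\nu\nu}=0$ on a sphere is zero. The second expression vanishes: the radial conformal Killing field $Z$ is a nonzero constant multiple of $\nu$ on $\pa\Sigma$, and $\dv(T(Z))=0$. Finally $\mathcal S''(\bar g,\bar g)<0$, since $J_\tau''(U)(U,U)=-\int(\pp-2)U^\pp d\pi_\tau$.
\end{proof}

\subsection{Coordinates and frames}

Let $d=\lfloor\frac{n-2}2\rfloor$, and let $\mathcal DX$ be the trace-free part of $\mathcal L_Xg$. We regard trace-free tensors as endomorphisms, so that $\mathcal D$ is conformally invariant. On bounded Lipschitz domains in dimension $n\ge3$ we have the conformal Korn inequality $\|X\|_{H^1}\le C(\|\mathcal DX\|_{L^2}+\|X\|_{L^2})$; see \cite{D}. Charts centered at boundary points take values in $\Omega=\R^n_+$. For interior centers we extend $g_0$ across $\pa M$ and take $\Omega=\R^n$.

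\begin{lemma}\label{chart}
Every point is the center of a chart in which a conformal metric equals $e^S$, where $\tr S=0$, $Se_n=0$ on $\pa\Omega$, and $S=P+O(|x|^{d+1})$. Here $P=\sum_{j=1}^dP_j$, with $P_j$ a homogeneous polynomial of degree $j$. With $\mathsf P(t)=\sum_j|P_j|t^j$, we have
\begin{equation}\label{gauge}
\int_{\Omega\cap\{t/2<|x|<t\}}|P-\mathcal DX|^2dx\ge c\,t^n\mathsf P(t)^2
\end{equation}
for all $t>0$ and all tangent $X$. The size of the charts, the bounds on all derivatives, and $c$ are uniform in the center.
\end{lemma}
\begin{proof}
Among trace-free tensors homogeneous of degree $j$, fix a complement $\mathcal P_j$ of the space of all $\mathcal DX$ with $X$ tangent, polynomial and homogeneous of degree $j+1$. Fields of the form $x_n\mathbf v(x')$ give $(\mathcal DX)e_n$ arbitrary boundary values. So we may require $P_je_n=0$ on $\pa\Omega$ for all $P_j\in\mathcal P_j$.

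Start with a chart that is isometric at its center, and define $e^S=(\det g_0)^{-1/n}g_0$. The coordinate change $x\mapsto x+X(x)$, with $X$ as above, adds $\mathcal DX$ to the term of degree $j$ of $S$ and leaves the lower terms fixed. Inductively we arrange $P_j\in\mathcal P_j$ for $j\le d$.

For a boundary center, make the further change $x\mapsto(x',0)+x_n\mathbf v(x')$. Here $\mathbf v$ is the inward normal whose squared length is the $(n-1)$-th root of the determinant of the boundary metric. This gives $Se_n=0$ on $\pa\Omega$. Since $\mathbf v=e_n+O(|x'|^{d+1})$, it does not change $P$. All these operations are uniform in the center.

By scaling, it suffices to prove \eqref{gauge} for $t=1$. By Korn's inequality, the image under $\mathcal D$ of the tangent $H^1$ fields is closed in $L^2$. Suppose $P=\mathcal DX$ on the annulus. For $n\ge3$, the third derivatives of $X$ are linear combinations of the second derivatives of $\mathcal DX$. So $X$ is a polynomial. Its homogeneous parts are tangent, whence each $P_j$ is zero. The distance to the image is therefore a norm on $\bigoplus_j\mathcal P_j$, which proves \eqref{gauge}.
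\end{proof}

A \emph{frame} is a sequence $(x_k,\rho_k)$ with $\rho_k\to0$ and either $x_k\in\pa M$ or $\dist(x_k,\pa M)/\rho_k\to\infty$. Fix a small $R_0>0$. Let $R_k=R_0$ in the first case and $R_k=\min\{R_0,\frac12\dist(x_k,\pa M)\}$ in the second. Dilate the chart of Lemma \ref{chart} at $x_k$ so that its ball of radius $R_k$ becomes $B_1$, and rescale the metric accordingly. We obtain conformal metrics $g_k$ on $M$, equal to $e^S$ on $B_1\cap\Omega$, for which Lemma \ref{chart} remains valid.

The pointed manifolds $(M,g_k,x_k)$ and their charts converge smoothly. The limit is $M$ with a conformal metric if $\inf R_k>0$. It is a Euclidean half-space with an interior base point if $R_k\to0$.

Put $\e=\rho_k/R_k\to0$. Functions are transferred from $g_0$ to $g_k$ by conformal covariance. To \emph{read $\phi$ in the frame} means to consider $\e^{(n-2)/2}\phi(\e y)$. In this way $\ell$ defines uniformly bounded functionals on $H^1(M)$, which we again call $\ell$.

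\subsection{The energy of one bubble}

\begin{proposition}\label{test}
Fix a frame and a bubble $U_*$ on its model space. Let $\tau_k\to\tau_*$ and $z_k\to\ell(U_*)$. There are numbers $0\le\omega_k\to0$, functions $W=W_{k,\tau}\ge0$ depending smoothly on $\tau$, and functions $\tilde W_k$ with $\ell(\tilde W_k)=z_k$, with the following properties at $\tau=\tau_k$.
\begin{enumerate}
\item[(a)] Both $W$ and $\tilde W$ differ by $o(1)$ in norm from a cut-off copy of $U_*$ placed in the frame. Moreover,
$$W\le C\rho_k^{\frac{n-2}2}(\rho_k+\dist(\cdot,x_k))^{2-n},\qquad|\pa_\tau W|\le CW,\qquad\|\pa_\tau W\|\le C.$$
\item[(b)] $J_\tau(\tilde W)\le e(\tau)-c(\omega+\|\tilde W-W\|^2)$.
\item[(c)] $\big|\frac d{d\tau}(J_\tau(W)-e(\tau))\big|\le C\omega$ and $\big\|\frac d{d\tau}J_\tau'(W)\big\|\le C\omega^{1/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{ell}, choose $(s,\xi)\to(1,\xi_*)$ with $\ell(sU_{\xi,\tau_k})=z_k$. Put $U(x)=\e^{(2-n)/2}U_{\xi,\tau}(x/\e)$. If $M$ is conformal to the hemisphere and $x_k\in\pa M$, we use stereographic charts and take $W=U$, $\tilde W=sU$ and $\omega=0$. The assertions are then immediate, and we exclude this case.

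Let $\delta>0$ be small. Let $\chi$ be a cutoff at scale $\delta$, supported in $B_{2\delta}$ and equal to one near $\bar B_\delta$. Until $\delta$ is fixed, constants are independent of $\delta$, and $k$ is large depending on $\delta$. Define
$$W=\chi U,\qquad\hat S=\chi S,\qquad\omega=\e^{n-2}\Big(1+\int_\e^1\mathsf P(t)^2t^{1-n}dt\Big).$$
Since $2\le2j\le n-2$ for $1\le j\le d$, we have $\omega\to0$ and
\begin{equation}\label{log}
\mathsf P(1)^2\e^{n-2}\le C\omega/|\log\e|.
\end{equation}
The function $\mathsf s=|\hat S|+|x||\pa\hat S|$ is supported in $B_{2\delta}$, where $\mathsf s\le C(\mathsf P(|x|)+|x|^{d+1})\le C\delta$. Using \eqref{log} and $2d+4-n\ge1$, we get
\begin{equation}\label{sint}
\int_\Omega\mathsf s^2\frac{U^2}{|x|^2}\le C\omega,\qquad\int_{|x|>\delta^2}\mathsf s^2\frac{U^2}{|x|^2}\le C\delta\omega.
\end{equation}

\emph{Step 1: expansion on the model.} Let $\hat E$ and $\hat J$ be the functionals of $g=e^{\hat S}$ on $\Omega$. Its volume and area elements are Euclidean. We have $R_g=-\pa_i\pa_jg^{ij}+\mathcal N$, where $\mathcal N$ is quadratic in $\pa\hat S$, and $2(n-1)h_g=-\pa_ng^{nn}$. The boundary terms cancel on integrating by parts, leaving
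$$\hat E[\varphi]=\int_\Omega\big(c_ng^{ij}\pa_i\varphi\,\pa_j\varphi+\pa_jg^{ij}\,\pa_i(\varphi^2)+\mathcal N\varphi^2\big)dx.$$
Let $E_j$ be the part of degree $j$ in $\hat S$, and put $|\varphi|_1=|\pa\varphi|+|\varphi|/|x|$. The integrands of $E_j(\varphi,\varphi')$ and of the Taylor remainder of order $j$ are bounded by $C\mathsf s^j|\varphi|_1|\varphi'|_1$. Also $|U|_1\le CU/|x|$, and $\int|\varphi|_1^2\le C\|\varphi\|^2$ by Hardy's inequality. Since $\bar g$ is critical for $\mathcal S$, we have $E_1[U]=0$ for every $\tau$. Thus, when $\|\varphi\|\to0$,
\begin{equation}\label{expand}
2\hat J(U+\varphi)=2e(\tau)+\mathcal Q(\varphi)+O\big(\delta(\omega+\|\varphi\|^2)\big).
\end{equation}
Here, with $J_\tau''$ the Euclidean Hessian,
$$\mathcal Q(\varphi)=E_2[U]+2E_1(U,\varphi)+J_\tau''(U)(\varphi,\varphi).$$
For $\psi$ smooth on $\Sigma$, $\mathcal Q(U\psi)$ is half the Hessian of $\mathcal S$ in the direction $\hat S+\frac4{n-2}\psi\bar g$.

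\emph{Step 2: the correction.} Minimize $\int_\Sigma|\hat S-\mathcal DX|^2d\mu_{\bar g}$ over tangent fields orthogonal to the tangent conformal Killing fields. This problem is coercive by Korn's inequality. Its solution $X_0$ is smooth, and by \eqref{sint}
$$\|X_0\|_{H^2(\bar g)}\le C\|\hat S\|_{H^1(\bar g)}\le C\omega^{1/2}.$$
The Euler--Lagrange equations say that $T=\hat S-\mathcal DX_0$ is as in Lemma \ref{second}. Apply Hardy's inequality to $U|T|$, and then \eqref{gauge} on the dyadic annuli between $\e$ and $\delta$. With \eqref{log}, this gives
$$\|T\|_{H^1(\bar g)}^2\ge c\int_\Omega\frac{U^2|T|^2}{|x|^2}dx\ge c'(\omega-\e^{n-2})-C\delta\omega.$$

Set $\phi=U\big(\frac{n-2}{2n}\dv_{\bar g}(X_0+X_1)+\varsigma\big)$, where $X_1$ is a combination of tangent translations and the dilation. The contributions of such $X_1$ span the $\pa_\xi U$. By Lemma \ref{ell}, we can choose $X_1$ and $\varsigma$ so that $\ell(U+\phi)=\ell(sU)$. Then $\varsigma=s-1+O(\omega^{1/2})\to0$ and $\|\phi\|^2\le C(\omega+\varsigma^2)$. The direction corresponding to $\phi$ is $T+\mathcal L_{X_0+X_1}\bar g+\frac{4\varsigma}{n-2}\bar g$. Hence Lemma \ref{second} gives
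$$\mathcal Q(\phi)\le-c(\omega-\e^{n-2}+\varsigma^2)+C\delta\omega.$$

\emph{Step 3: localization.} Choose $0\le\eta\le1$, equal to one on $B_{\delta^2}$ and supported in $B_\delta$, with $|x||\pa\eta|\le C/|\log\delta|$. Replace $\phi$ by $\eta\phi$. By Hardy's inequality, the Dirichlet integral increases by at most $C\|\phi\|^2/|\log\delta|$. The potential terms change by $o(\|\phi\|^2)$, because $U$ concentrates at the origin. By \eqref{sint}, $E_1(U,\phi)$ changes by at most $C(\delta\omega)^{1/2}\|\phi\|$. Therefore \eqref{expand} yields
\begin{equation}\label{model}
\hat J(U+\eta\phi)\le e(\tau)-c(\omega-\e^{n-2}+\varsigma^2)+\frac C{|\log\delta|}(\omega+\varsigma^2).
\end{equation}

\emph{Step 4: gluing.} Let $\Lambda=(2\xi_0\e)^{(n-2)/2}$, so that $U/\Lambda\to|x|^{2-n}$ away from the origin. Let $G$ be a smooth function on the punctured limit manifold, transplanted to $M$, and put
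$$\tilde W=\chi U+\eta\phi+\Lambda(1-\chi)G.$$
Then $\ell(\tilde W)=z_k$. On $B_\delta$, both the function and the metric agree with those in \eqref{model}. Outside $B_\delta$ the nonlinear terms are $o(\Lambda^2)$. Thus
$$2J_\tau(\tilde W)-2\hat J(U+\eta\phi)=\Lambda^2(\mathcal R(\delta)+o(1)).$$
Here $\mathcal R(\delta)$ is computed with the limit metrics. It is the energy outside $B_\delta$ of $\mathcal G=\chi|x|^{2-n}+(1-\chi)G$, minus the energy outside $B_\delta$ of $|x|^{2-n}$ on $(\Omega,e^{\chi S})$. We claim that $G$ can be chosen so that, for all small $\delta$,
\begin{equation}\label{glue}
J_\tau(\tilde W)-\hat J(U+\eta\phi)\le-c\e^{n-2}+o(\omega).
\end{equation}
If $\lim_kP\ne0$, then $\e^{n-2}=o(\omega)$ by \eqref{log}, and we take $G=0$.

Otherwise the limit metric $g_\infty$ has $S=O(|x|^{d+1})$. Let $G$ be the Green's function of its operators $(L,B)$ at the center, with leading term $|x|^{2-n}$. We have $L|x|^{2-n}=O(|x|^{d+1-n})$ and $B|x|^{2-n}=O(|x|^{d+2-n})$. Green's representation and Schauder estimates give $|x|^{n-2}G=1+O(|x|^\gamma)$ for any $\gamma\in(\frac{n-2}2,d+1)$, with the corresponding bounds on derivatives. So $G^{4/(n-2)}g_\infty$ is asymptotically flat of order $\gamma$ in the coordinates $x/|x|^2$. It is scalar-flat with minimal boundary.

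Its mass $\mathfrak m$ is positive. If the limit manifold is $M$, this follows from (PMT), since the equality case is the hemisphere case excluded above. If the limit is a half-space, then $G=|x|^{2-n}+|x-x^*|^{2-n}$, where $x^*$ is the mirror image of the center, and $\mathfrak m$ is a positive multiple of $|x^*|^{2-n}$.

Now integrate by parts in $\mathcal R(\delta)$. The terms on $|x|=\delta$ cancel. What remains is the difference of the total curvatures $\int R_g\,d\mu_g+2(n-1)\int_{\pa\Omega}h_g\,d\sigma_g$ of the metrics
$$\mathcal G^{4/(n-2)}g_\infty\qquad\text{and}\qquad|x|^{-4}e^{\chi S}$$
on $\delta<|x|<2\delta$. In the inverted coordinates, each total curvature equals the mass flux through $|x|=\delta$ minus the flux through $|x|=2\delta$, up to $O(\delta^{2\gamma+2-n})$; see \cite[Section 3]{ABL}. The two metrics agree near $|x|=\delta$. Near $|x|=2\delta$ the first is $G^{4/(n-2)}g_\infty$ and the second is Euclidean. Hence $\mathcal R(\delta)\to-\mathfrak m$ as $\delta\to0$. In the half-space case we also cut off $G$ at a large fixed radius before transplanting it, which changes $\mathcal R$ arbitrarily little. This proves \eqref{glue}.

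Add \eqref{model} and \eqref{glue}, and fix $\delta$ small. Since $\|\tilde W-W\|^2\le C_\delta(\omega+\varsigma^2)$, we obtain (b). Assertion (a) follows from the formulas.

\emph{Step 5: derivatives.} For $\varphi\in H^1(M)$ we have
\begin{align*}
2J_\tau(W)-2e(\tau)&=(\hat E-E_0-E_1)[U]+O(\e^{n-2}),\\
J_\tau'(W)\varphi&=(\hat E-E_0)(U,\chi\varphi)+O(\e^{(n-2)/2}\|\varphi\|),
\end{align*}
where the errors are integrals over $|x|>\delta$. The function $\pa_\tau U$ obeys the same pointwise upper bounds as $U$. So these relations can be differentiated in $\tau$ with errors of the same size. Step 1 and \eqref{sint} now give (c).
\end{proof}

\section{Blow-up analysis}\label{S6}

The next proposition compares $J_\tau$, to first order, with an analytic function of finitely many variables.

\begin{proposition}\label{red}
Let $\tau_k\to\tau_*$. Let $u_k\ge0$ be bounded in $H^1(M)$, with $D_k=\|J_{\tau_k}'(u_k)\|\to0$. Put $D_k^*=\sup\{J_{\tau_k}'(u_k)Z:\|Z\|_{C^1}\le1\}\le CD_k$. Along a subsequence there are points $z_k\to z_*$ in a Euclidean space, numbers $0\le\Theta_k\to0$, and a function $\Gamma$ analytic near $(z_*,\tau_*)$, such that $J_{\tau_k}(u_k)\to\Gamma(z_*,\tau_*)$ and, at $(z_k,\tau_k)$,
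\begin{gather}
J_\tau(u)\le\Gamma-c\Theta+CD^2,\label{r1}\\
|\pa_z\Gamma|\le C(D^*+\Theta),\qquad|\pa_\tau\Gamma-(\pa_\tau J_\tau)(u)|\le C(D+\Theta).\label{r2}
\end{gather}
If $u_k\rightharpoonup0$, the variable $z$ is absent. If $\tau_1>0$ and $u_k\to0$ in $L^q(\pa M)$, then $\Gamma$ is a constant multiple of $\tau_1^{1-n/2}$, and $\|u\|_{L^q(\pa M)}^2\le C\Theta$.
\end{proposition}
\begin{proof}
Write $J=J_{\tau_k}$.

\emph{Step 1: decomposition.} We recall Struwe's argument \cite{St}. The weak limit $u_*$ is a critical point of $J_{\tau_*}$, so it is either zero or smooth and positive \cite{Ch}. The weak limit in any frame is zero or a bubble. The norms of bubbles are bounded below. By Bessel's inequality, we can extract a finite maximal family of frames $i=1,\dots,l$ with nonzero limits $U_i$ such that
$$\frac{\rho^i}{\rho^j}+\frac{\rho^j}{\rho^i}+\frac{\dist(x^i,x^j)^2}{\rho^i\rho^j}\to\infty\qquad(i\ne j).$$
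Let $\ell_i$ be given by Lemma \ref{ell}. Apply Proposition \ref{test} with the values $\ell_i(u)$ to obtain $W_i$, $\tilde W_i$, $\omega_i$ and the levels $e_i(\tau)$.

The remainder $\varphi=u-u_*-\sum_{i\ge1}W_i$ tends weakly to zero on $M$ and in every frame. By the cocompactness of the Sobolev embedding \cite{So}, applied in charts after reflection, it tends to zero in $L^p(M)$. By \eqref{trace} it tends to zero in $L^q(\pa M)$. Hence $\|\varphi\|^2=\langle u,\varphi\rangle+o(1)\to0$.

Suppose $u_*>0$. Let $\ell_0$ be the coordinates of the projection onto the nonpositive eigenspace of $J_{\tau_*}''(u_*)$. They satisfy \eqref{coer0} and have smooth densities with respect to $\pi_{\tau_*}$, in the interior and on the boundary. The analytic implicit function theorem in $C^{2,1/2}(M)$ gives positive functions $W_0(z,\tau)$ near $u_*$ with
$$\ell_0(W_0)=z,\qquad J_\tau'(W_0)\in\operatorname{span}\ell_0.$$
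Put $z_k=\ell_0(u_k)$ and $v_0=W_0=W_0(z_k,\tau_k)$. If $u_*=0$, omit $z$ and the index $0$ throughout. Define
$$\Gamma(z,\tau)=J_\tau(W_0(z,\tau))+\sum_{i\ge1}e_i(\tau).$$
The decomposition gives $J(u)\to\Gamma(z_*,\tau_*)$.

There is $\delta_0>0$ such that, for large $k$ and $\|v-\sum_iW_i\|\le\delta_0$,
\begin{equation}\label{coer}
J''(v)(\phi,\phi)\ge c\|\phi\|^2-C\sum_i|\ell_i(\phi)|^2.
\end{equation}
Indeed, let $\|\phi_k\|=1$ and $\ell_i(\phi_k)\to0$ for all $i$. The weak limits $\phi^i$, on $M$ and in the frames, satisfy $\sum\|\phi^i\|^2\le1$ and $\ell_i(\phi^i)=0$. The potential part of $J''(\sum W_i)(\phi_k,\phi_k)$ converges to the sum of the potential parts of the $\phi^i$. By \eqref{coer0}, this sum is at most $1-c$. This proves \eqref{coer} at $\sum W_i$, and uniform continuity gives it nearby. The same statement holds near a single $W_i$, with $\ell_i$ alone.

\emph{Step 2: corrected bubbles.} For $i\ge1$, let $v_i$ minimize $J$ on
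$$\{v:\ell_i(v)=\ell_i(u),\ \|v-W_i\|\le\delta_0\}.$$
On this set $J$ is uniformly convex. The set contains $\tilde W_i$, and $J'(\tilde W_i)\to0$. Hence $\|v_i-\tilde W_i\|\to0$ and $J(v_i)+c\|v_i-\tilde W_i\|^2\le J(\tilde W_i)$. By Proposition \ref{test}(b),
\begin{equation}\label{vi}
J(v_i)\le e_i(\tau)-c(\omega_i+\|v_i-W_i\|^2).
\end{equation}
Moreover, $J'(v_i)$ is a combination of the components of $\ell_i$ with coefficients $o(1)$.

Read in its frame, $v_i$ tends to $U_i$ in $H^1_{\rm loc}$. It is a supersolution of $(L,B)$ up to compactly supported terms that tend uniformly to zero. On a given ball, apply the local maximum principle to $(c-v_i)_+$, where $c>0$ is smaller than the minimum of $U_i$. This function tends to zero in $L^2$, so $v_i\ge c/2$ on the half-size ball for large $k$. In particular, $v_i$ is bounded below by a positive constant on the support of the density of $\ell_i$. Therefore
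\begin{equation}\label{point}
\langle v_i,\phi\rangle=\int(1+o(1))(v_i)_+^{\pp-1}\phi\,d\pi_\tau,
\end{equation}
where $o(1)$ denotes a function that tends uniformly to zero. This also holds for $i=0$. The lower bound for the Green's function and Proposition \ref{test}(a) now give $v_i>0$ and $W_i\le Cv_i$.

\emph{Step 3: energy.} Put $v=\sum v_i$, $w=u-v$, and
$$I=\sum_{i\ne j}\int v_i^{\pp-1}v_j\,d\pi_\tau,\qquad\Theta=I+\|w\|^2+\sum_{i\ge1}(\omega_i+\|v_i-W_i\|^2).$$
Both tend to zero. By convexity, $v^{\pp-1}\ge v_i^{\pp-1}+(\pp-1)v_i^{\pp-2}(v-v_i)$. Multiplying by $v_i$ and summing, we get
$$v^\pp\ge\sum_iv_i^\pp+(\pp-1)\sum_{i\ne j}v_i^{\pp-1}v_j.$$
Since $\pp\ge q>2$, this and \eqref{point} imply
$$J(v)-\sum_iJ(v_i)\le\Big(\frac12+o(1)-\frac{q-1}q\Big)I\le-cI.$$
Next, $\ell_i(w)=-\sum_{j\ne i}\ell_i(v_j)=O(I)$, because the density of $\ell_i$ is bounded by $Cv_i^{\pp-1}$. By \eqref{coer} and Taylor's formula at $u$,
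$$J(v)\ge J(u)-D\|w\|+c\|w\|^2-CI^2.$$
Together with \eqref{vi}, these inequalities prove \eqref{r1}.

\emph{Step 4: derivatives.} Put $u^i=v_i+w=W_i+w_i$, so that $\|w_i\|^2\le C\Theta$. We have pointwise
\begin{equation}\label{pw}
\Big|u^\pp-\sum_i(u^i)_+^\pp\Big|+\sum_i\big|u^{\pp-1}-(u^i)_+^{\pp-1}\big|v_i\le C\Big(\sum_{i\ne j}v_i^{\pp-1}v_j+|w|^\pp\Big).
\end{equation}
This is clear where $|w|\ge\max_jv_j$. Elsewhere it follows from the mean value theorem, on singling out the largest $v_j$.

Let a dot denote differentiation in one coordinate of $(z,\tau)$, with the $w_i$ held fixed. We have $|\dot W_i|\le CW_i\le Cv_i$. So $\langle v_j,\dot W_i\rangle=O(I)$ for $j\ne i$, by \eqref{point}. With \eqref{pw}, this gives
\begin{equation}\label{dot}
\sum_i\big(J_\tau(W_i+w_i)\big)^{\boldsymbol\cdot}=\sum_iJ'(u)\dot W_i+\dot J_\tau(u)+O(\Theta).
\end{equation}
On the other hand,
$$\big|(W_i+w_i)_+^{\pp-1}-W_i^{\pp-1}-(\pp-1)W_i^{\pp-2}w_i\big|\,W_i\le C(W_i^{\pp-2}w_i^2+|w_i|^\pp),$$
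and hence
$$\big(J_\tau(W_i+w_i)\big)^{\boldsymbol\cdot}=\big(J_\tau(W_i)\big)^{\boldsymbol\cdot}+\big(J_\tau'(W_i)\big)^{\boldsymbol\cdot}w_i+O(\|w_i\|^2).$$
For $i\ge1$ the right side is $\dot e_i+O(\Theta)$, by Proposition \ref{test}(c). For $i=0$ the middle term is $O(|\ell_0(w)|)=O(I)$. So the left side of \eqref{dot} is $\dot\Gamma+O(\Theta)$. For a $z$-derivative only $\dot W_0$ is nonzero, and it is bounded in $C^1$. This proves \eqref{r2}.

Finally, if the traces of $u_k$ tend to zero, then $u_*=0$ and all frames are interior. This gives the form of $\Gamma$. The $W_i$ then vanish on $\pa M$, and $\|u-\sum W_i\|^2\le C\Theta$ gives the last assertion.
\end{proof}

\section{Convergence for positive conformal invariant}\label{S7}

Constant weights can be absorbed into $a$ and $b$, so let $f=h=-1$. Put $r_\infty=\lim_{t\to\infty}r(t)>0$ and $\mathcal J=\frac12(E-r_\infty N)$. We use \L ojasiewicz's inequality \cite{L}: if $\Phi$ is analytic near $x_*$, then $|\Phi-\Phi(x_*)|\le C|\nabla\Phi|^{1+\gamma}$ near $x_*$, for some $\gamma\in(0,1)$.

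\begin{proposition}\label{loj}
Let $u_k>0$ be smooth, with $N[u_k]=1$, $\mathcal J(u_k)\to0$ and $D_k=\|\mathcal J'(u_k)\|\to0$. Then there are $\gamma\in(0,1)$ and $C$ such that $\mathcal J(u_k)\le CD_k^{1+\gamma}$ along a subsequence.
\end{proposition}
\begin{proof}
By \eqref{trace}, $V\ge c$. Put $\hat\tau=2(n-1)br_\infty$ and
$$\tau_1=ar_\infty V^{-2/n},\qquad\tau_2=\hat\tau A^{-1/(n-1)}.$$
Then $\mathcal J'(u)=J_\tau'(u)$ and $\mathcal J(u)=J_\tau(u)-\Psi_1(\tau_1)-\Psi_2(\tau_2)$, where
$$\Psi_1=\tfrac1n(ar_\infty)^{n/2}\tau_1^{1-n/2},\qquad\Psi_2=\tfrac1{2(n-1)}\hat\tau^{n-1}\tau_2^{2-n}.$$
Moreover, $(\Psi_1',\Psi_2')=(-V/p,-A/q)=(\pa_\tau J_\tau)(u)$.

\emph{Case 1: $A\ge c$.} Apply Proposition \ref{red} and put $\Phi=\Gamma-\Psi_1-\Psi_2$. Then $\Phi(z_*,\tau_*)=0$ and $|\nabla\Phi(z_k,\tau_k)|\le C(D+\Theta)$. Hence
$$\mathcal J(u)\le C(D+\Theta)^{1+\gamma}-c\Theta+CD^2\le CD^{1+\gamma}.$$

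In the remaining cases $s=\|u\|_{L^q(\pa M)}\to0$. Note that $\tau_2=\hat\tau s^{2-q}$ and $\Psi_2=(\frac12-\frac1q)\hat\tau s^2$. Write $J^\circ=J_{(\tau_1,0)}$. We have $J^\circ(u)-\Psi_1=\mathcal J(u)+\frac12\hat\tau s^2\to0$ and $\|(J^\circ)'(u)\|\le D+Cs$. So Proposition \ref{red} applies to $J^\circ$ and any $u_1\ge0$ with $\|u_1-u\|\to0$. Both $\Gamma$ and $\Psi_1$ are multiples of $\tau_1^{1-n/2}$, and they agree in the limit. They are therefore identical, and
\begin{equation}\label{neu}
J^\circ(u_1)-\Psi_1\le C\|(J^\circ)'(u_1)\|^2-c\|u_1\|_{L^q(\pa M)}^2.
\end{equation}

\emph{Case 2: $s\to0$ and $D\ge cs$.} Taking $u_1=u$ in \eqref{neu} gives $\mathcal J(u)\le CD^2$.

\emph{Case 3: $s\to0$ and $D=o(s)$.} Define positive functions $u_1,u_2$ by
$$\langle u_1,\phi\rangle=\tau_1\int_Mu^{p-1}\phi,\qquad\langle u_2,\phi\rangle=\tau_2\int_{\pa M}u^{q-1}\phi.$$
Put $\tilde u=u_1+u_2$ and
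$$I=\langle u_1,u_2\rangle=\tau_1\int_Mu^{p-1}u_2=\tau_2\int_{\pa M}u^{q-1}u_1.$$
Then $\|u-\tilde u\|=D$, and
\begin{equation}\label{size}
\|u_2\|^2+I=\langle u_2,\tilde u\rangle=(\hat\tau+o(1))s^2,\qquad\tau_2\int_{\pa M}\tilde u^q=(\hat\tau+o(1))s^2.
\end{equation}
At each point, either $u$ and $\tilde u$ are within a factor of two, or both are at most $2|u-\tilde u|$. Hence
\begin{equation}\label{comp}
cI-CD^p\le\int_M\tilde u^{p-1}u_2\le C(I+D^p),\qquad\tau_2\int_{\pa M}\tilde u^{q-1}u_1\le C(I+\tau_2D^q).
\end{equation}
Let $p',q'<2$ be the conjugate exponents. Since $u_1,u_2\le\tilde u$, we have $(\tilde u^{p-2}u_2)^{p'}\le\tilde u^{p-1}u_2$ and $(\tilde u^{q-2}u_1)^{q'}\le\tilde u^{q-1}u_1$. It follows that
\begin{equation}\label{D12}
\begin{aligned}
D_1&:=\|(J^\circ)'(u_1)\|\le CD+CI^{1/p'},\\
D_2&:=\tau_2\|u^{q-1}-u_2^{q-1}\|_{L^{q'}(\pa M)}\le CD+Cs(I/s^2)^{1/q'}.
\end{aligned}
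\end{equation}
On the segment from $u$ to $\tilde u$ the traces are $O(s)$ in $L^q$, so $J_\tau''$ is bounded there. Thus $J_\tau(u)\le J_\tau(\tilde u)+CD^2$. Expanding $J_\tau(\tilde u)$ and using \eqref{neu}, we obtain
\begin{equation}\label{split}
\begin{aligned}
\mathcal J(u)\le{}&\frac12\|u_2\|^2+I-\frac{\tau_1}p\int_M(\tilde u^p-u_1^p)-\frac{\tau_2}q\int_{\pa M}\tilde u^q-\Psi_2\\
&-c\|u_1\|_{L^q(\pa M)}^2+CD^2+o(I).
\end{aligned}
\end{equation}

Suppose first that $I\ge cs^2$. By convexity and \eqref{D12},
$$\frac{\tau_1}p\int_M(\tilde u^p-u_1^p)\ge\tau_1\int_Mu_1^{p-1}u_2\ge I-D_1\|u_2\|=I-o(s^2).$$
Then \eqref{size} and \eqref{split} give $\mathcal J(u)\le-\frac12I+o(s^2)<0$.

It remains to treat $I=o(s^2)$. In this case $D_2^2\le CD^2+o(I)$. We have
\begin{gather*}
\int_M(\tilde u^p-u_1^p)\ge\int_M\tilde u^{p-1}u_2\ge cI-CD^p,\\
\frac{\tau_2}q\int_{\pa M}(\tilde u^q-u_2^q)\ge\tau_2\int_{\pa M}u_2^{q-1}u_1\ge I-D_2\|u_1\|_{L^q(\pa M)}.
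\end{gather*}
Put $\hat u=u_2/s$. By \eqref{split} and Young's inequality,
\begin{equation}\label{last}
\mathcal J(u)\le s^2\Xi-cI+CD^2,\qquad\Xi:=J_{(0,\hat\tau)}(\hat u)-\big(\tfrac12-\tfrac1q\big)\hat\tau.
\end{equation}
We have $\|J_{(0,\hat\tau)}'(\hat u)\|\le CD_2/s\to0$ and $\|\hat u\|^2\to\hat\tau$, so $\Xi\to0$. Apply Proposition \ref{red} to $\hat u$, with the fixed parameter $(0,\hat\tau)$.

If $\hat u\rightharpoonup0$, it gives $\Xi\le CD_2^2/s^2$. Otherwise, Green's representation yields $\hat u\ge c\langle\hat u,1\rangle\ge c'>0$, so $\tilde u\ge c's$. By \eqref{comp}, the weak gradient norm $D^*$ of $\hat u$ then satisfies
$$D^*\le\frac{CD}s+\frac{C\tau_2}s\int_{\pa M}\tilde u^{q-2}u_1\le C\Big(\frac Ds+\frac I{s^2}\Big).$$
Use \eqref{r1}, \eqref{r2} and \L ojasiewicz's inequality in $z$, and absorb $\Theta^{1+\gamma}$ as in Case 1. In both situations we get
$$s^2\Xi\le Cs^2\Big(\frac Ds+\frac I{s^2}\Big)^{1+\gamma}+CD_2^2\le CD^{1+\gamma}+o(I).$$
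Inserting this in \eqref{last} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $y=r-r_\infty=2\mathcal J(u(t))$. If $y$ vanishes at some time, the flow is stationary from then on. So assume $y>0$. By \eqref{weak}, $\|\mathcal J'(u(t))\|\le C(F_2^{1/2}+y)$.

There is $\gamma\in(0,1)$ such that $y\le F_2^{(1+\gamma)/2}$ for large $t$. Otherwise there would be times $t_k\to\infty$ with $y>F_2^{(1+1/k)/2}$. Then $F_2(t_k)\to0$, and Proposition \ref{loj} gives $y\le CF_2^{(1+\gamma)/2}$ along a subsequence, for a fixed $\gamma>0$. This is a contradiction.

By \eqref{diss}, we now have $(y^{\gamma/(1+\gamma)})'\le-cF_2^{1/2}$ and $y'\le-cy^{2/(1+\gamma)}$. Hence
\begin{equation}\label{length}
\int_t^\infty F_2^{1/2}\le Ct^{-\gamma/(1-\gamma)}.
\end{equation}
Since $\|\pa_tu^{p/2}\|_{L^2(M)}\le CF_2^{1/2}$, the functions $u(t)$ converge in $L^p(M)$ to some $u_\infty\not\equiv0$. By \eqref{trace} they also converge in $L^q(\pa M)$. Passing to the limit along times with $F_2\to0$, we get $\langle u_\infty,\phi\rangle\ge c\int_Mu_\infty^{p-1}\phi$ for all $\phi\ge0$. Green's representation gives $u_\infty\ge c>0$. Consequently $\beta(t)\ge c$ for all $t$.

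It remains to bound $u$ from above. By Lemma \ref{basic} and \eqref{ut}, both $Lu$ in $M$ and $Bu$ on $\pa M$ are at most
$$C(K+C_0)u^{\pp-1}=C\Big((r+C_0)u^{\pp-1}-\frac4{(n-2)(\pp-1)}\pa_tu^{\pp-1}\Big).$$
Integrate over $[t,t+1]$ and use $\pa_tu\le Cu$. Green's representation yields
$$u(x,t+1)\le C\int_t^{t+1}u(x,t')\,dt'\le C\int\dist(x,\cdot)^{2-n}u(\cdot,t)^{\pp-1}d\pi_{(1,1)}.$$
Let $H(t)=\max u(t)$. Split the last integral into three parts: the ball of radius $\delta H(t)^{-2/(n-2)}$ about $x$, the set $\{u\le\Lambda\}$, and the rest. H\"older's inequality on the rest gives
$$H(t+1)\le C\delta H(t)+C_\Lambda+C\delta^{-(n-2)/2}\eta(\Lambda)H(t).$$
Here $\eta(\Lambda)\to0$ as $\Lambda\to\infty$, uniformly in $t$, because $u(t)$ converges in $L^p(M)$ and in $L^q(\pa M)$. Choose $\delta$ small and then $\Lambda$ large. We obtain $H(t+1)\le\frac12H(t)+C$, so $u$ is bounded.

By Proposition \ref{reg}, $1/u$ and all derivatives of $u$ are bounded. Interpolation with \eqref{length} gives smooth convergence at the stated rate. In the limit $K\equiv r_\infty$. Thus the limit metric has scalar curvature $r_\infty/\alpha_\infty>0$ and mean curvature $r_\infty/\beta_\infty>0$.
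\end{proof}

\end{document}
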